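\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Ns}{\mathcal{N}^{*}}
\newcommand{\hU}{\widehat{\Upsilon}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\ev}[1]{\langle #1\rangle}
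\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A short proof of the bounds for $\Phi^4$]{A short proof of the a priori bounds for the $\Phi^4$ equation in the full sub-critical regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the a priori bound of Chandra, Moinat and Weber for the renormalised equation
\[
(\partial_t-\Delta)\phi=-\phi^3+\infty\phi+\xi ,
\]
where $\xi\in C^{-3+\delta}$ and $\delta>0$ is arbitrarily small. The bound is local in space-time and independent of boundary data.

The proof is an induction on scales which carries along the solution, its generalised gradient and the error in its local expansion. As a result it needs no norms with weights at the boundary and no auxiliary boundary value problem. The algebra reduces to the composition of polynomials in $d+2$ variables, and the multi-level Schauder estimate is replaced by an estimate for one function at one point.
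\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The theory of regularity structures \cite{Hai,BCCH} gives a meaning to the equation
\begin{equation}\label{e:phi4}
(\partial_t-\Delta)\phi=-\phi^3+\xi
\end{equation}
for noises $\xi$ of parabolic regularity $-3+\delta$, for every $\delta>0$, and solves it for a short time. To go further one has to use the sign of the cubic term. For white noise in three dimensions this was done in \cite{MoW,GH,MW}, among other works. Chandra, Moinat and Weber \cite{CMW} then treated all $\delta>0$, although the number of terms needed to describe $\phi$ diverges as $\delta\downarrow0$.

This article gives a new proof of their theorem. Set
\[
D=(0,1)\times(-1,1)^d,\qquad D_R=(R^2,1)\times(-1+R,1-R)^d .
\]

\begin{theorem}[Theorem~\ref{t:main} below]\label{t:intro}
Let $\XX$ be a local product lifting $\xi$, and let $\phi$ solve $(\partial_t-\Delta)\phi=-\phi^{\circ_\XX3}+\xi$ on $D$. Let $v$ be the remainder obtained by subtracting from $\phi$ the trees of negative regularity. Then for $R\in(0,1)$,
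\[
\|v\|_{D_R}\leq C\max\Big\{\frac1R,\ [\XX;\tau]^{\frac1{\delta m_\Xi(\tau)}},\ \tau\in\Ns\Big\},
\]
where $C$ does not depend on $\XX$, $\phi$ or $R$.
\end{theorem}

Here $\Ns$ is a finite set of trees, $m_\Xi(\tau)$ counts the noises in $\tau$, and $[\XX;\tau]$ measures the size of the term indexed by $\tau$. The definitions are those of \cite{CMW} and are given in full in Section~\ref{s:trees}.

The original proof develops a coproduct on trees and derives from it a hierarchy of continuity conditions on the coefficients of the expansion of $v$. These are controlled by a Schauder estimate for functions of two variables, with weights at the boundary, and combined with the maximum principle of \cite{MW}. Esquivel and Weber \cite{EW} streamlined the algebra and extended the method to the fractional heat operator. The fractional equation was treated with flow equations in \cite{DGR}. There are recent short arguments for the generalised parabolic Anderson and KPZ equations \cite{ES,SS}, but they rest on an invariance under shifts of the solution which \eqref{e:phi4} does not have.

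The closest work, and the simplest approach to Theorem~\ref{t:intro} of which we are aware, is that of Chevyrev and Gubinelli \cite{CG}. They rescale around a point where the solution is large, which reduces the problem to bounded solutions and small noise. We take this idea from them. They then compare the solution with that of the noiseless equation with the same boundary values. This step uses localised versions of Hairer's reconstruction and multi-level Schauder theorems, singular modelled distributions, and an extension theorem for distributions. Their result covers many more equations than \eqref{e:phi4}, and we do not aim for that generality.

Three changes make the present proof short.

\begin{itemize}
\item We assign to each point a size which measures $v$, its generalised gradient and the error in its local expansion together. We show that if the size is at most $\mu$ on a ball of radius $K/\mu$, and $\mu$ is large compared with the noise, then the size is at most $\mu/2$ at the centre. The small-scale regularity of $v$ is thus a hypothesis of the inductive step. It never has to be produced from a supremum bound, so no boundary layer has to be analysed.

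\item A change of base-point acts on the expansion of $v$ by a polynomial substitution in the two parameters $v$ and $v_\X$. Chen's relation follows because such substitutions can be inverted. The continuity of all the coefficients follows because polynomials are locally Lipschitz.

\item Every tree in the remainder equation has order greater than $-2$. In this range a Schauder estimate at a single base-point is enough, with no condition relating different base-points. The same lemma serves for the trees and for the solution.
\end{itemize}

Several of the tools are borrowed. Organising the expansion by monomials, with the structure group acting multiplicatively, is the point of view of the multi-index approach \cite{LOT,LOTT}; it was applied to \eqref{e:phi4} with small coupling in \cite{BOS}. Recovering a gradient coefficient by evaluation at a third point is a device of \cite{CMW,LOTT}. The reconstruction argument in Section~\ref{ss:rec} is that of \cite{OW,MW}, and the use of the maximum principle on the mollified equation comes from \cite{MW}. The dyadic proof of the Schauder estimate follows \cite[Section~5]{Hai}; see also \cite{BCZ}. The final iteration is a version of the doubling argument of Pol\'a\v{c}ik, Quittner and Souplet \cite{PQS}. Everything we use is proved below, and no result of these papers is assumed.

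\subsection{Conventions}\label{ss:conv}
Points of $\R\times\R^d$ are written $x=(x_0,x_1,\dots,x_d)$, where $x_0$ is time. We set $\Ll=\partial_t-\Delta$. The gradient $\nabla$ and the product $a'\cdot x=\sum_{i=1}^da_ix_i$ involve only the spatial coordinates, and $e_1,\dots,e_d$ are the spatial unit vectors. Vectors carry the maximum norm, and $\|\cdot\|_B$ is the supremum norm on $B$. We use the parabolic metric and closed balls which look into the past:
\begin{gather*}
d(x,y)=\max\big\{|x_0-y_0|^{1/2},|x_1-y_1|,\dots,|x_d-y_d|\big\},\\
B(x,r)=\{y:\ d(x,y)\leq r,\ y_0\leq x_0\}.
\end{gather*}
The Taylor polynomial $T^\theta_xu(y)$ is $u(x)$ if $0<\theta<1$, and $u(x)+\nabla u(x)\cdot(y-x)$ if $1<\theta<2$.

We mollify with the kernel of \cite{MW,CMW}. Let $\Phi\geq0$ be smooth, even in space, of integral one and supported in $-B(0,1)$. Let $\Phi_\ell$ be its parabolic rescaling to length $\ell$ with the same integral. Set $\Psi_\ell=\Phi_{\ell/2}*\Phi_{\ell/4}*\cdots$ and $(f)_\ell=\Psi_\ell*f$. Then $(f)_\ell(x)$ is an average of $f$ over $B(x,\ell)$, and
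\begin{equation}\label{e:semigroup}
(f)_{2\ell}=\Phi_\ell*(f)_\ell .
\end{equation}
The orientation of the kernel in time does not matter; see Remark~\ref{r:orientation}.

Let $G$ be the heat kernel, and fix $\rho\in C_c^\infty$ which equals $1$ near $D$. We write $\Ll^{-1}f=G*(\rho f)$, so that $\Ll\Ll^{-1}f=f$ on $D$. Throughout, $\delta\in(0,3)$ is fixed; the singular case is $\delta<1$. Constants in $\les$ depend only on $\delta$, $d$, $\Phi$ and $\rho$. As in \cite{CMW}, all functions are assumed smooth, and the estimates do not depend on this smoothness quantitatively.

\section{Overview}

\subsection{Local expansions}
Near a point $x$, the remainder $v$ is described by a sum of trees. The coefficients are monomials in $v(x)$ and a generalised gradient $v_\X(x)$. We call the error in this description $U_x$. The equation reads $\Ll v+v^3=g$, where $g$ is described near $x$ by a similar sum $f_x$.

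\subsection{One step of the induction}
Suppose that $v$, $v_\X$ and $U_x(y)/d(x,y)^\gamma$ are bounded by $1$ on a large ball, for some $\gamma$ just below $2$, and that the noise is small. Then $f_x$ varies little with $x$, and hence $g$ is small as a distribution. The maximum principle now shows that $v$ is small near the centre. So $\Ll v$ is small there as well, and the Schauder estimate shows that $v_\X$ and $U_x$ are small at the centre. All three hypotheses have improved. By scaling, this step can be repeated until the scale of the noise or the distance to the boundary is reached.

\subsection{Outline of paper}
Section~\ref{s:trees} contains the definitions, and Section~\ref{s:paths} the two facts we need about trees. In Section~\ref{s:main} we state the theorem and deduce it from the inductive step, which is proved in Section~\ref{s:step}. The Schauder estimate is proved in Appendix~\ref{a:schauder}.

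\section{Tree expansion and local products}\label{s:trees}

\subsection{Trees and their order}
A \emph{tree} is either one of the leaves $\one,\X_1,\dots,\X_d,\Xi$, or a non-commutative product $\Ii(\tau_1)\Ii(\tau_2)\Ii(\tau_3)$ built from three trees, its children. The symbols $\Ii(\tau)$ are called \emph{planted trees}. The map $\Ii$ and the product are extended multilinearly. Let $m_\Xi$, $m_\one$ and $m_\X$ count the leaves of each kind. The \emph{order} of a tree is
\[
|\tau|=-3+\delta m_\Xi(\tau)+m_\one(\tau)+2m_\X(\tau).
\]
Only finitely many trees lie below any given order, and a product has larger order than each of its children. We keep the standing assumption of \cite[Section~3.1]{CMW}, which holds for instance if $\delta$ is irrational.

\begin{assumption}\label{a:integer}
No tree with $m_\Xi(\tau)\geq1$ has order $-2$, $-1$ or $0$.
\end{assumption}

The trees of negative order are then the leaves $\one,\X_1,\dots,\X_d$ and the elements of
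\[
\Ww=\{\tau:|\tau|<-2\},\qquad \Ns=\{\tau:\ -2<|\tau|<0,\ m_\Xi(\tau)\geq1\}.
\]
Trees in $\Ww$ have no leaves other than $\Xi$.

\subsection{Local products and paths}
A \emph{local product} assigns to each $\tau\in\Ww\cup\Ns$ a smooth function $y\mapsto\XX_y\tau$ on $\R\times\R^d$. It is extended linearly, and it lifts $\xi=\XX_\bullet\Xi$. The local products of \cite{CMW} satisfy some further compatibility rules, which we will not need.

The centering at $x$ is a linear map $M_x$, defined by recursion on the number of leaves. Set $M_x\Xi=\Xi$ and
\begin{equation}\label{e:M1}
\begin{aligned}
M_x\Ii(\tau)&=\Ii(\tau)\quad\text{for }\tau\in\Ww\cup\{\one\},\\
M_x\Ii(\X_i)&=\Ii(\X_i)-x_i\Ii(\one),\\
M_x\big(\Ii(\tau_1)\Ii(\tau_2)\Ii(\tau_3)\big)&=M_x\Ii(\tau_1)\,M_x\Ii(\tau_2)\,M_x\Ii(\tau_3),
\end{aligned}
\end{equation}
the last for products of negative order. For $\tau\in\Ns$ set
\begin{equation}\label{e:M2}
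M_x\Ii(\tau)=\Ii(M_x\tau)-p_0(\tau,x)\Ii(\one)-\sum_{i=1}^dp_i(\tau,x)\Ii(\X_i),
\end{equation}
where $p_0+\sum_ip_iy_i$ is the polynomial $T_x^{|\tau|+2}\Ll^{-1}(\XX_\bullet M_x\tau)(y)$. In particular $p_i=0$ for $i\geq1$ unless $|\tau|>-1$.

By induction, $M_x\tau-\tau$ is a combination of products which have lower order than $\tau$ and contain a leaf other than $\Xi$. Hence $M_x$ fixes the trees of $\Ww$ and preserves the span of $\Ns$, and the recursion makes sense. The \emph{path} is
\begin{equation}\label{e:path}
\begin{aligned}
\XX_{y,x}\tau&=\XX_yM_x\tau &&\text{for }\tau\in\Ww\cup\Ns,\\
\XX_{\bullet,x}\Ii(\tau)&=(1-T_x^{|\tau|+2})\Ll^{-1}\XX_{\bullet,x}\tau &&\text{for }\tau\in\Ns.
\end{aligned}
\end{equation}
These functions are smooth in $(y,x)$. Their size is measured by
\[
[\XX;\tau]=\sup_x\sup_{0<\ell\leq1}\ell^{-|\tau|}\,\big|(\XX_{\bullet,x}\tau)_\ell(x)\big| .
\]

\subsection{The remainder equation}
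For $a=(a_0,a')=(a_0,a_1,\dots,a_d)$ define monomials $\Upsilon(\tau)[a]$ by
\begin{equation}\label{e:Ups}
\begin{gathered}
\Upsilon(\one)=a_0,\qquad \Upsilon(\X_i)=a_i,\qquad \Upsilon(\Xi)=1,\\
\Upsilon\big(\Ii(\tau_1)\Ii(\tau_2)\Ii(\tau_3)\big)=-\Upsilon(\tau_1)\Upsilon(\tau_2)\Upsilon(\tau_3).
\end{gathered}
\end{equation}
For $v\in C^\infty(D)$ write $\Upsilon_x(\tau)=\Upsilon(\tau)[v(x),v_\X(x)]$, where
\begin{equation}\label{e:vX}
v_\X(x)=\nabla v(x)-\sum_{\tau\in\Ns,\,|\tau|<-1}\Upsilon_x(\tau)\,\nabla_y\XX_{y,x}\Ii(\tau)\big|_{y=x}.
\end{equation}
The trees in this sum have no leaf $\X_i$, so the definition is not circular.

\begin{definition}
A function $v\in C^\infty(D)$ solves the remainder equation driven by $\XX$ if
\begin{equation}\label{e:rem}
\Ll v(x)=-v(x)^3+\sum_{\tau\in\Ns}\Upsilon_x(\tau)\,\XX_{x,x}\tau\qquad\text{for all }x\in D.
\end{equation}
\end{definition}

Given $\phi$, its remainder and its renormalised cube are
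\begin{gather*}
v=\phi-\sum_{\tau\in\Ww}\Upsilon(\tau)\Ll^{-1}\XX_\bullet\tau,\\
\phi^{\circ_\XX3}(x)=v(x)^3-\sum_{\tau\in(\Ww\cup\Ns)\setminus\{\Xi\}}\Upsilon_x(\tau)\XX_{x,x}\tau .
\end{gather*}
Since $\XX_{x,x}\tau=\XX_x\tau$ for $\tau\in\Ww$, the equation $\Ll\phi=-\phi^{\circ_\XX3}+\xi$ on $D$ is equivalent to \eqref{e:rem}.

\begin{remark}
In the notation of \cite{CMW}, $\Ns$ is $\mathring{\mathcal N}\setminus\{\Ii(\one)^3\}$ and $M_x$ is $(\mathrm{Id}\otimes\XX_x^{\mathrm{cen}})\Delta$. Indeed, \eqref{e:M1} and \eqref{e:M2} are the formulas defining their coproduct, with $\XX_x^{\mathrm{cen}}$ applied to the second factor. Their remainder equation contains three sums of renormalised products. These are the parts of the sum in \eqref{e:rem} where $\tau$ has one, two or three children in $\Ww$. Where signs differ between displays of \cite{CMW}, we follow those used in their proof (Lemma~6.3 and Section~9.2 there).
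\end{remark}

\section{From paths to polynomials}\label{s:paths}

In this section $\nu\geq1$ is any number such that
\begin{equation}\label{e:nu}
[\XX;\tau]\leq\nu^{\delta m_\Xi(\tau)}\qquad\text{for all }\tau\in\Ns .
\end{equation}

\subsection{Generating polynomials}
Consider polynomials in variables $\lambda,a_0,a_1,\dots,a_d$ of weights $\delta,1,2,\dots,2$. We write $|\beta|$ for the weight of a monomial $\beta$, and $P^\beta$ for its coefficient in $P$. A polynomial is \emph{odd} if all its monomials have odd total degree. Let $[P]$ be $P$ with all monomials of weight at least $3$ removed. These truncated polynomials form a finite-dimensional algebra $\Aa$, with product $[PQ]$.

To a tree we attach
\[
\hU(\tau)=(\nu^{-\delta}\lambda)^{m_\Xi(\tau)}\,\Upsilon(\tau)[a].
\]
This is a multiple of an odd monomial of weight $|\tau|+3$, and every odd monomial arises from some tree. Let $\Mm$ be the set of monomials which arise from $\Ns$. They are divisible by $\lambda$, and their weights lie in $(1,2)\cup(2,3)$. By Assumption~\ref{a:integer} we can fix $0<\kappa\leq\frac12\min\{\delta,1\}$ such that
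\begin{equation}\label{e:gap}
\begin{aligned}
|\beta|&\geq1+\kappa&&\text{if }\beta\in\Mm,\\
|\beta|&\geq3+\kappa&&\text{if $\beta$ is odd, divisible by $\lambda$, and }|\beta|\geq3 .
\end{aligned}
\end{equation}
Define functions with values in $\Aa$ by
\begin{gather*}
F_x(y)=\sum_{\tau\in\Ns}\hU(\tau)\,\XX_{y,x}\tau,\qquad
W_x(y)=\sum_{\tau\in\Ns}\hU(\tau)\,\XX_{y,x}\Ii(\tau),\\
V_x(y)=a_0+a'\cdot(y-x)+W_x(y).
\end{gather*}
For $\beta\in\Mm$ we have $W_x^\beta=(1-T_x^{|\beta|-1})\Ll^{-1}F^\beta_x$. In particular $W_x(x)=0$, and $\Ll W_x=F_x$ on $D$. Moreover, by \eqref{e:nu},
\begin{equation}\label{e:Fbound}
|(F_x^\beta)_\ell(x)|\les\ell^{|\beta|-3}\qquad\text{for all $x$ and }0<\ell\leq1 .
\end{equation}

\subsection{Change of base-point}
A \emph{substitution} is a tuple $c=(c_0,c')=(c_0,\dots,c_d)$ of odd elements of $\Aa$ such that each $c_j-a_j$ contains only monomials of weight greater than $|a_j|$. We write $P\circ c=P(\lambda,c_0,\dots,c_d)$, without truncation.

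The map $\sigma_c:P\mapsto[P\circ c]$ is an algebra endomorphism of $\Aa$. It fixes $\lambda$, preserves parity, and has the form $\mathrm{Id}+N$ where $N$ strictly raises weights. Conversely, any endomorphism $\sigma$ with these properties equals $\sigma_c$ for $c_j=\sigma(a_j)$. Since $N$ is nilpotent, $\sigma_c$ has the inverse $\sum_{n\geq0}(-N)^n$, which has the same properties. Thus the maps $\sigma_c$ form a group.

\begin{lemma}\label{l:chen}
For all $x,z$ there is a substitution $\Gamma=\Gamma_{zx}$ such that, for all $y$,
\begin{align}
F_x(y)&=\sum_{\alpha\in\Mm}F_z^\alpha(y)\,[\alpha\circ\Gamma],\label{e:chenF}\\
V_x(y)&=\Gamma_0+\Gamma'\cdot(y-z)+\sum_{\alpha\in\Mm}W_z^\alpha(y)\,[\alpha\circ\Gamma].\label{e:chenV}
\end{align}
\end{lemma}

\begin{proof}
We work with combinations of trees with coefficients in $\Aa$, where $\hU(\tau)=0$ if $|\tau|\geq0$. Set
\[
P=\sum_{\tau\in\Ww\cup\Ns}\hU(\tau)\tau,\qquad S=a_0\Ii(\one)+\sum_{i=1}^da_i\Ii(\X_i)+\Ii(P).
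\]
By \eqref{e:Ups} we have $P=\hU(\Xi)\Xi-S^3$. Applying $M_x$ and using \eqref{e:M1} and \eqref{e:M2} gives
\begin{equation}\label{e:fixed}
M_xP=\hU(\Xi)\Xi-(M_xS)^3,\qquad M_xS=c_0\Ii(\one)+\sum_{i=1}^dc_i\Ii(\X_i)+\Ii(M_xP),
\end{equation}
where
\[
c_0=a_0-a'\cdot x-\sum_{\tau\in\Ns}\hU(\tau)p_0(\tau,x),\qquad c_i=a_i-\sum_{\tau\in\Ns}\hU(\tau)p_i(\tau,x).
\]
The tuple $c=c(x)$ is a substitution, because $p_i(\tau,x)=0$ for $i\geq1$ unless $\hU(\tau)$ has weight greater than $2$.

By \eqref{e:fixed}, the coefficients of $M_xS$ obey the recursion which defines $\hU$, with $c_j$ in place of $a_j$. Hence $M_xP=\sigma_{c(x)}P$. The terms of $P$ indexed by $\Ww$ are fixed by both $M_x$ and $\sigma_{c(x)}$. Removing them and applying $\XX_y$, we find
\[
F_x=\sigma_{c(x)}F,\qquad\text{where }F(y)=\sum_{\tau\in\Ns}\hU(\tau)\XX_y\tau .
\]
With $V(y)=a_0+a'\cdot y+\Ll^{-1}F(y)$, it follows from \eqref{e:path} that
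\[
\sigma_{c(x)}V(y)=c_0+c'\cdot y+\Ll^{-1}F_x(y)=V_x(y).
\]
Define $\Gamma$ by $\sigma_\Gamma=\sigma_{c(x)}\sigma_{c(z)}^{-1}$. Then $F_x=\sigma_\Gamma F_z$ and $V_x=\sigma_\Gamma V_z$, which is the claim.
\end{proof}

\subsection{Order bounds}

\begin{lemma}\label{l:order}
Let $s=d(x,z)$. For all $\alpha\in\Mm\cup\{a_0,\dots,a_d\}$ and all monomials $\beta$,
\begin{equation}\label{e:order}
|W_x^\beta(z)|\les s^{|\beta|-1},\qquad|(\alpha\circ\Gamma_{zx})^\beta|\les s^{|\beta|-|\alpha|}.
\end{equation}
The first coefficient vanishes unless $\beta\in\Mm$, and the second unless $|\beta|\geq|\alpha|$.
\end{lemma}

\begin{proof}
The last sentence is clear from the definitions. So is the case $s=0$, where $\Gamma_j=a_j$. We prove \eqref{e:order} by induction on the power $k\geq0$ of $\lambda$ in $\beta$, for all $x$ and $z$ at once.

Let $\alpha\in\Mm$. Since $\alpha$ is divisible by $\lambda$, the number $(\alpha\circ\Gamma)^\beta$ is a sum of products of coefficients of the $\Gamma_j$, each involving a power of $\lambda$ less than $k$. Weights add under multiplication, so the second bound for $\alpha\in\Mm$ follows from the induction hypothesis.

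Now let $\beta\in\Mm$. By \eqref{e:chenF}, \eqref{e:Fbound} and \eqref{e:gap}, for all $z$ and $\ell\leq1$,
\begin{equation}\label{e:Foff}
|(F_x^\beta)_\ell(z)|\les\sum_{\alpha\in\Mm,\,|\alpha|\leq|\beta|}\ell^{|\alpha|-3}s^{|\beta|-|\alpha|}\les\ell^{\kappa-2}(\ell+s)^{|\beta|-1-\kappa}.
\end{equation}
Lemma~\ref{l:schauder}(a) with $\theta=|\beta|-1$ gives the first bound. Consequently $|V_x^\beta(y)|\les d(x,y)^{|\beta|-1}$ for all $y$ and all $\beta$ with $k$ factors $\lambda$.

It remains to treat $\alpha=a_j$, that is, to bound $\Gamma_j^\beta$. Taking $y=z$ in \eqref{e:chenV} gives $\Gamma_0^\beta=V_x^\beta(z)$, as required. Taking $y=z+se_i$ gives
\[
s\,\Gamma_i^\beta=V_x^\beta(y)-\Gamma_0^\beta-\sum_{\alpha\in\Mm}W_z^\alpha(y)\,[\alpha\circ\Gamma]^\beta .
\]
Only those $\alpha$ with at most $k$ factors $\lambda$ contribute. Hence every term on the right has already been bounded by a constant times $s^{|\beta|-1}$.
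\end{proof}

\section{Main result}\label{s:main}

\subsection{Statement of main theorem}

\begin{theorem}\label{t:main}
There is a constant $C=C(\delta,d,\Phi,\rho)$ such that for every local product $\XX$, every solution $v$ of \eqref{e:rem} and every $R\in(0,1)$,
\[
\|v\|_{D_R}\leq C\max\Big\{\frac1R,\ [\XX;\tau]^{\frac1{\delta m_\Xi(\tau)}},\ \tau\in\Ns\Big\}.
\]
\end{theorem}

In \cite[Theorem~9.1]{CMW} the maximum runs over all trees of negative order which contain a noise. This set contains $\Ns$, so their statement follows.

\subsection{Proof of Theorem~\ref{t:main}}
Let $\nu$ be the maximum in the theorem, which we may assume to be finite. Then $\nu\geq1$ and \eqref{e:nu} holds. Set $\eps=\nu^\delta$ and $\gamma=2-\kappa$. For a polynomial $P$ and $x\in D$, write
\[
P\ev x=P\big(\eps,v(x),v_\X(x)\big),
\]
so that $\hU(\tau)\ev x=\Upsilon_x(\tau)$. Define
\[
g=\Ll v+v^3,\qquad f_x(y)=F_x(y)\ev x,\qquad U_x(y)=v(y)-V_x(y)\ev x .
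\]
By \eqref{e:rem}, \eqref{e:path} and \eqref{e:vX},
\begin{equation}\label{e:diag}
g(x)=f_x(x),\qquad U_x(x)=0,\qquad\nabla U_x(x)=0 .
\end{equation}

\begin{definition}
Let $\mu>0$. A point $x$ is \emph{$\mu$-regular} if $B(x,1/\mu)\subset D$ and
\[
|v(x)|\leq\mu,\qquad|v_\X(x)|\leq\mu^2,\qquad|U_x(y)|\leq\mu^{1+\gamma}d(x,y)^\gamma\ \text{ for }y\in B(x,1/\mu).
\]
\end{definition}

The inductive step is the following statement, which we prove in Section~\ref{s:step}.

\begin{proposition}\label{p:step}
There is $K=K(\delta,d,\Phi,\rho)$ with the following property. If $\mu\geq K\nu$ and every point of $B(\bar x,K/\mu)$ is $\mu$-regular, then $\bar x$ is $\mu/2$-regular.
\end{proposition}

Let $x\in D_R$ and $\mu=K\nu$. We claim that $x$ is $\mu$-regular, which proves the theorem with $C=K$.

Suppose it is not. Starting from $x^{(0)}=x$, Proposition~\ref{p:step} produces points
\[
x^{(n)}\in B\big(x^{(n-1)},2^{-n}K/\mu\big),\qquad n\geq1,
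\]
such that $x^{(n)}$ is not $2^n\mu$-regular. The radii sum to $1/\nu\leq R$, so all these points lie in the compact subset $B(x,R)$ of $D$.

On the other hand, $v$ and $v_\X$ are bounded on $B(x,R)$. Since $U$ is smooth in both variables, \eqref{e:diag} shows that $U_z(y)=O(d(z,y)^2)$ as $y\to z$, uniformly in $z\in B(x,R)$. Hence all points of $B(x,R)$ are $2^n\mu$-regular once $n$ is large enough. This is a contradiction. \qed

\section{Proof of the inductive step}\label{s:step}

We prove Proposition~\ref{p:step}. We take $K\geq20$, and no implicit constant below depends on $K$.

\subsection{Rescaling}
Let $\Lambda x=\bar x+(x_0/\mu^2,x_1/\mu,\dots,x_d/\mu)$. For a polynomial $P$ let $P^{(\mu)}=P(\mu^\delta\lambda,\mu a_0,\mu^2a')$, which multiplies $P^\beta$ by $\mu^{|\beta|}$. Replace $D$ by $\Lambda^{-1}D$, and make the replacements
\begin{align*}
v&\to\mu^{-1}v\circ\Lambda,& F_x(y)&\to\mu^{-3}F_{\Lambda x}(\Lambda y)^{(\mu)},\\
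v_\X&\to\mu^{-2}v_\X\circ\Lambda,& W_x(y)&\to\mu^{-1}W_{\Lambda x}(\Lambda y)^{(\mu)},\\
\eps&\to(\nu/\mu)^\delta,& (\Gamma_{zx})_j&\to\mu^{-|a_j|}(\Gamma_{\Lambda z\,\Lambda x})_j^{(\mu)} .
\end{align*}
We define $V$, $g$, $f$ and $U$ from the new objects by the same formulas as before. The relations \eqref{e:chenF}, \eqref{e:chenV}, \eqref{e:diag} and $\Ll W_x=F_x$ are homogeneous, so they persist. As $\mu\geq1$, the bounds \eqref{e:Fbound} and \eqref{e:order} persist with the same constants.

Write $B_r=B(0,r)$. We are now in the following situation:
\begin{equation}\label{e:setting}
\text{every point of $B_K$ is $1$-regular},\qquad\eps\leq K^{-\delta}.
\end{equation}
We have to show that $0$ is $\frac12$-regular if $K$ is large enough.

\subsection{Continuity in the base-point}

\begin{lemma}\label{l:coh}
If $K$ is large enough, then for $x\in B_{K-4}$, $z\in B(x,4)$ and $\ell\leq1$,
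\[
|(f_x-f_z)_\ell(z)|\les\eps\,\ell^{\kappa-2}\big(\ell+d(x,z)\big)^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $s=d(x,z)>0$. Let $\Gamma=\Gamma_{zx}$ and set
\[
b_j=\Gamma_j\ev x,\qquad q_\alpha=[\alpha\circ\Gamma]\ev x-\alpha\ev z,\qquad\omega=\max_{0\leq j\leq d}s^{|a_j|-1}\big|b_j-a_j\ev z\big| .
\]
By \eqref{e:order} and \eqref{e:setting} we have $|b_j|\les1$. Evaluating \eqref{e:chenF} and \eqref{e:chenV} gives
\begin{align}
f_x-f_z&=\sum_{\alpha\in\Mm}q_\alpha F_z^\alpha,\label{e:df}\\
U_z(y)-U_x(y)&=b_0-v(z)+(b'-v_\X(z))\cdot(y-z)+\sum_{\alpha\in\Mm}q_\alpha W_z^\alpha(y).\label{e:dU}
\end{align}

For $\alpha\in\Mm$ we split
\[
q_\alpha=\big([\alpha\circ\Gamma]-\alpha\circ\Gamma\big)\ev x+\big(\alpha(\eps,b)-\alpha\ev z\big).
\]
The polynomial in the first term consists of odd monomials which are divisible by $\lambda$ and have weight at least $3$. By \eqref{e:gap} and \eqref{e:order}, this term is $O(\eps s^{3+\kappa-|\alpha|})$. The second term is bounded by a constant times $\eps\sum_j|b_j-a_j\ev z|$, summed over those $j$ for which $a_j$ divides $\alpha$. For such $j$ we have $|\alpha|\geq\delta+|a_j|$, and so
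\[
|b_j-a_j\ev z|\leq\omega s^{1-|a_j|}\les\omega s^{1+\delta-|\alpha|}.
\]
Therefore
\begin{equation}\label{e:q}
|q_\alpha|\les\eps\,s^{-|\alpha|}\big(s^{3+\kappa}+\omega s^{1+\delta}\big).
\end{equation}

We claim that $\omega\les s^\gamma$. This is clear if $s>\frac12$. If $s\leq\frac12$, evaluate \eqref{e:dU} at $y=z$ and at $y=z+se_i$ for $i=1,\dots,d$. These points lie in $B(x,2s)\cap B(z,s)$, so the left-hand side is $O(s^\gamma)$ by \eqref{e:setting}. Using \eqref{e:q} and $|W_z^\alpha(y)|\les s^{|\alpha|-1}$, we obtain
\[
\omega\les s^\gamma+\eps\big(s^{2+\kappa}+\omega s^\delta\big)\les s^\gamma+\eps\omega .
\]
Since $\eps\leq K^{-\delta}$, the claim follows for $K$ large.

As $\gamma+1+\delta\geq3+\kappa$, the bound \eqref{e:q} becomes $|q_\alpha|\les\eps s^{3+\kappa-|\alpha|}$. Finally, by \eqref{e:df}, \eqref{e:Fbound} and \eqref{e:gap},
\[
|(f_x-f_z)_\ell(z)|\les\eps\sum_{\alpha\in\Mm}\ell^{|\alpha|-3}s^{3+\kappa-|\alpha|}\les\eps\,\ell^{\kappa-2}(\ell+s)^2 .\qedhere
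\]
\end{proof}

\subsection{Reconstruction}\label{ss:rec}

\begin{lemma}\label{l:rec}
For $x\in B_{K-5}$ and $\ell\leq1$ we have $|(g-f_x)_\ell(x)|\les\eps\ell^\kappa$.
\end{lemma}

\begin{proof}
Let $E_h(z)=(g-f_z)_h(z)$. By \eqref{e:semigroup},
\[
E_{2h}(y)=\int\Phi_h(y-z)\Big(E_h(z)+(f_z-f_y)_h(z)\Big)\,dz .
\]
For $h\leq\ell/2$, Lemma~\ref{l:coh} therefore gives
\[
\|E_{2h}\|_{B(x,\ell-2h)}\leq\|E_h\|_{B(x,\ell-h)}+O(\eps h^\kappa).
\]
By \eqref{e:diag} and continuity, $\|E_h\|_{B(x,\ell-h)}\to0$ as $h\to0$. Summing over $h=\ell/2,\ell/4,\dots$ proves the lemma.
\end{proof}

\subsection{The maximum principle}

\begin{lemma}\label{l:max}
With $\eta=K^{-\delta\kappa/9}$ we have $\|v\|_{B_5}\les\eta$.
\end{lemma}

\begin{proof}
Let $\ell=K^{-\delta/3}$, so that $\eta^3=\ell^\kappa$. Let $x\in B_{K-5}$. By Lemma~\ref{l:rec} and \eqref{e:Fbound},
\[
|(g)_\ell(x)|\les\eps\ell^{-2}\leq\ell\leq\eta^3 .
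\]
For $y\in B(x,1)$, it follows from \eqref{e:setting}, \eqref{e:order} and \eqref{e:gap} that
\[
|v(y)-v(x)|=\big|v_\X(x)\cdot(y-x)+W_x(y)\ev x+U_x(y)\big|\les d(x,y)^\kappa .
\]
Since $|v|\leq1$ on $B_K$, the function $u=(v)_\ell$ therefore satisfies
\begin{equation}\label{e:moll}
|u|\leq1,\qquad|u-v|\les\eta^3,\qquad|\Ll u+u^3|=\big|(g)_\ell+u^3-(v^3)_\ell\big|\les\eta^3
\end{equation}
on $B_{K-5}$.

Now fix $x\in B_5$ and let $r=K-10$. On $B(x,r)\subset B_{K-5}$ consider
\[
\psi(y)=3r^{-2}\Big(x_0-y_0+\sum_{i=1}^d(y_i-x_i)^2\Big)\geq0 .
\]
We have $\psi(x)=0$, and $\psi(y)\geq3$ when $d(x,y)=r$. Since $|u|\leq1$, the maximum of $u-\psi$ over $B(x,r)$ is attained at a point $y$ with $d(x,y)<r$. At this point
\[
\Ll u(y)\geq\Ll\psi(y)=-3(1+2d)r^{-2}.
\]
Together with \eqref{e:moll} and $r^{-2}\les K^{-2}\leq\eta^3$, this gives $u(y)^3\leq C\eta^3$. Hence $u(x)\leq u(y)-\psi(y)\leq C^{1/3}\eta$. The same argument applies to $-u$, and the lemma follows from $|u-v|\les\eta^3$.
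\end{proof}

\subsection{Conclusion}
Let $u=v-W_0\ev0$. Then $u(y)=v(0)+v_\X(0)\cdot y+U_0(y)$, so \eqref{e:diag} gives
\[
\nabla u(0)=v_\X(0),\qquad u-T_0^\gamma u=U_0 .
\]
Every monomial of $W_0$ is divisible by $\lambda$, and $\eps\leq\eta$. Hence $\|u\|_{B_3}\les\eta$ by Lemma~\ref{l:max} and \eqref{e:order}.

On $B_5$ we have $\Ll u=-v^3+g-f_0$. For $z\in B_4$ and $\ell\leq1$, Lemmas~\ref{l:max}, \ref{l:rec} and~\ref{l:coh} bound, in turn, the three terms in
\begin{align*}
|(\Ll u)_\ell(z)|&\leq\|v\|_{B_5}^3+|(g-f_z)_\ell(z)|+|(f_z-f_0)_\ell(z)|\\
&\les\eta\,\ell^{\kappa-2}\big(\ell+d(z,0)\big)^{\gamma-\kappa}.
\end{align*}
Here we used that $\ell^{\kappa-2}(\ell+d(z,0))^{\gamma-\kappa}\geq\ell^{\gamma-2}\geq1$ and that $\ell+d(z,0)\leq5$. Lemma~\ref{l:schauder}(b) with $\theta=\gamma$, together with Lemma~\ref{l:max}, now yields
\[
|v(0)|+|v_\X(0)|+\sup_{y\in B_2\setminus\{0\}}\frac{|U_0(y)|}{d(y,0)^\gamma}\les\eta=K^{-\delta\kappa/9}.
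\]
For $K$ large the left-hand side is at most $\frac18$, and then $0$ is $\frac12$-regular. This proves Proposition~\ref{p:step}. \qed

\appendix

\section{Schauder lemmas}\label{a:schauder}

We first pass from the kernel $\Psi$ to general test functions. For $r>0$ write
\[
N_r(\varphi)=\|\varphi\|_{L^1}+r^2\|\partial_t\varphi\|_{L^1}+r^2\|\nabla^2\varphi\|_{L^1}.
\]

\begin{lemma}\label{l:test}
Let $r\in(0,1]$, $\varphi\in C_c^\infty$ and $f\in C^\infty$. Suppose that $|(f)_\ell(z)|\leq A\ell^{\kappa-2}$ whenever $\ell\leq r$ and $z\in B(y,r)$ for some $y\in\operatorname{supp}\varphi$. Then
\[
\Big|\int f\varphi\Big|\les Ar^{\kappa-2}N_r(\varphi).
\]
\end{lemma}

\begin{proof}
Let $\varphi^h(z)=\int\Phi_h(y)\varphi(z+y)\,dy$. By \eqref{e:semigroup},
\[
\int f\varphi=\int(f)_r\,\varphi+\sum_{h=r/2,\,r/4,\dots}\int(f)_h\,(\varphi-\varphi^h).
\]
The hypothesis applies on the supports of $\varphi$ and $\varphi^h$. Since $\Phi$ is even in space, Taylor's formula gives $\|\varphi-\varphi^h\|_{L^1}\les(h/r)^2N_r(\varphi)$. So the term indexed by $h$ is $O(Ah^\kappa r^{-2}N_r(\varphi))$, and these bounds can be summed.
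\end{proof}

In the next lemma the constants also depend on $\theta$, which takes only finitely many values in our applications.

\begin{lemma}\label{l:schauder}
Let $\kappa\leq\theta<2$ with $\theta\neq1$, and fix a point $x$. For a smooth function $f$, consider the condition
\begin{equation}\label{e:H}
|(f)_\ell(z)|\leq A\,\ell^{\kappa-2}\big(\ell+d(z,x)\big)^{\theta-\kappa}\qquad\text{for all }\ell\leq1 .
\end{equation}
\begin{enumerate}
\item[(a)] If \eqref{e:H} holds for all $z$, then $u=\Ll^{-1}f$ satisfies, for all $y$,
\[
|u(y)-T_x^\theta u(y)|\les A\,d(x,y)^\theta .
\]
\item[(b)] Let $\theta>1$ and let $u$ be smooth near $B(x,5)$. If \eqref{e:H} holds for $f=\Ll u$ and all $z\in B(x,4)$, then
\[
|\nabla u(x)|+\sup_{y\in B(x,2)\setminus\{x\}}\frac{|u(y)-T_x^\theta u(y)|}{d(x,y)^\theta}\les A+\|u\|_{B(x,3)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth function $\chi$ which equals $1$ near the origin and is supported in $\{d(\cdot,0)\leq1\}$. Let $\chi^r(z)=\chi(z_0/r^2,z_1/r,\dots,z_d/r)$ and $G^r=(\chi^r-\chi^{r/2})G$. Then $G=\sum_{r\in2^{\mathbb Z}}G^r$. The function $G^r$ is smooth and supported in $-B(0,r)$. By scaling, $|\partial^kG^r|\les r^{-d-|k|}$, where time derivatives count twice in $|k|$.

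(a) Let $u^r=G^r*(\rho f)$, so that $u=\sum_ru^r$. As $\rho f\in C_c^\infty$, this series may be differentiated term by term. For $|k|\leq2$ we have
\[
\partial^ku^r(z)=\int f\varphi,\qquad\varphi=\rho\,(\partial^kG^r)(z-\cdot),
\]
and $\varphi$ is supported in $B(z,r)$. Let $\bar r=\min\{r,1\}$. Then $N_{\bar r}(\varphi)\les\bar r^2r^{-|k|}$; for $r>1$ this uses that $\rho$ has compact support. By \eqref{e:H} and Lemma~\ref{l:test} at scale $\bar r$,
\begin{equation}\label{e:piece}
|\partial^ku^r(z)|\les A\,r^{\kappa-|k|}\big(r+d(z,x)\big)^{\theta-\kappa}.
\end{equation}
Let $s=d(x,y)$. For $r\leq s$ we bound $u^r(y)$ and the terms of $T_x^\theta u^r(y)$ separately by \eqref{e:piece}. For $r>s$ we use Taylor's formula and \eqref{e:piece} at points within distance $s$ of $x$. This gives
\[
|u^r(y)-T_x^\theta u^r(y)|\les A
\begin{cases}
r^\kappa s^{\theta-\kappa}+\mathbf 1_{\{\theta>1\}}\,s\,r^{\theta-1}&\text{if }r\leq s,\\
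s^{\lceil\theta\rceil}r^{\theta-\lceil\theta\rceil}&\text{if }r>s .
\end{cases}
\]
The sum over $r\in2^{\mathbb Z}$ is $O(As^\theta)$.

(b) After multiplying $u$ by a cut-off which equals $1$ near $B(x,5)$, we may assume that $u\in C_c^\infty$. We have $\Ll(\chi G)=\delta_0-H$, where $\delta_0$ is the Dirac mass and $H$ is smooth and supported in $-B(0,1)$. Hence
\[
u=\sum_{r\leq1}u^r+H*u,\qquad\text{where now }u^r=G^r*f .
\]
For $z\in B(x,2)$ and $r\leq1$, the proof of \eqref{e:piece} applies with $\rho$ replaced by $1$, and it uses \eqref{e:H} only on $B(x,4)$. So the Taylor remainder of $\sum_ru^r$ on $B(x,2)$ is bounded as in (a). Also
\[
\sum_{r\leq1}|\nabla u^r(x)|\les A\sum_{r\leq1}r^{\theta-1}\les A .
\]
Finally, the derivatives of $H*u$ of order at most two are $O(\|u\|_{B(x,3)})$ on $B(x,2)$, and the claim follows.
\end{proof}

\begin{remark}\label{r:orientation}
Suppose that $[\XX;\tau]$ is instead defined with a kernel which averages over the future. Lemma~\ref{l:test} (with balls looking into the future), Lemma~\ref{l:schauder}(a) and Lemma~\ref{l:order} then hold with the same proofs. Applying Lemma~\ref{l:test} to \eqref{e:Foff}, with the reflected kernel as test function, gives \eqref{e:Fbound} for the kernel which averages over the past. The seminorms enter Sections~\ref{s:main} and~\ref{s:step} only through \eqref{e:Fbound} and \eqref{e:order}, so Theorem~\ref{t:main} holds in this case too.
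\end{remark}

\section{Symbolic index}

\begin{center}
\begin{tabular}{lll}
\toprule
Symbol & Meaning & Section\\
\midrule
$B(x,r)$, $(\cdot)_\ell$, $T_x^\theta$ & Past ball, mollification, Taylor polynomial & \ref{ss:conv}\\
$\Ww$, $\Ns$ & Trees with noise of order $<-2$, and in $(-2,0)$ & \ref{s:trees}\\
$M_x$, $\XX_{y,x}$ & Centering map, path & \ref{s:trees}\\
$\Upsilon$, $v_\X$ & Coefficients, generalised gradient & \ref{s:trees}\\
$\Aa$, $[P]$, $\Mm$ & Truncated algebra, truncation, monomials of $\Ns$ & \ref{s:paths}\\
$F_x$, $W_x$, $V_x$ & Generating polynomials of the path & \ref{s:paths}\\
$\Gamma_{zx}$ & Substitution changing the base-point & \ref{s:paths}\\
$\nu$, $\kappa$ & Size of the noise, gap in the weights & \ref{s:paths}\\
$P\ev x$ & Value of $P$ at $(\eps,v(x),v_\X(x))$ & \ref{s:main}\\
$f_x$, $U_x$ & Expansion of $\Ll v+v^3$, error in that of $v$ & \ref{s:main}\\
\bottomrule
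\end{tabular}
\end{center}

\end{document}
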